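\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The isomorphism problem for groups with a twin root datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an abstract isomorphism between two groups with twin root data of irreducible, infinite, non-affine type preserves the root groups, provided the groups act faithfully on their twin buildings and no root element is centralized by the whole torus. Nothing else is assumed about the root groups. We also solve the isomorphism problem for almost split Kac--Moody groups of irreducible infinite type without anisotropic factors over all fields with at least four elements, affine types included. Over infinite fields this was known for split groups (Caprace) and for 2-spherical groups in characteristic 0 (Hainke).

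The main tool is a criterion which recovers a twin root datum from its bounded subgroups without any use of algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}
Borel and Tits \cite{BT73} showed that an isotropic simple algebraic group over an infinite field can essentially be recovered from the abstract group of its rational points. A key step is to recognize the root groups. Tits \cite{Ti92} collected the properties of root groups in the notion of a twin root datum $(H,(U_\alpha)_{\alpha\in\Phi})$. Such data exist in split Kac--Moody groups \cite{Ti87}, in their almost split forms \cite{Re}, and in many groups which are not defined over any field, such as those of \cite{RR}.

An isomorphism $\varphi\colon G\to G'$ between groups with twin root data is {\bf standard} if
$$\{\varphi(U_\alpha):\alpha\in\Phi\}=\{gU'_\beta g^{-1}:\beta\in\Phi'\}$$
for some $g\in G'$. It is then an isomorphism of twin root data \cite[Theorem 2.5]{CM05}. In irreducible type, it therefore identifies the Coxeter systems and, up to an exchange of the two halves, the twin buildings. The isomorphism problem asks whether every isomorphism is standard.

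For split Kac--Moody groups, Caprace and M\"uhlherr gave a positive answer over algebraically closed fields \cite{CM05} and over finite fields with at least four elements \cite{CM06}. Caprace \cite{Ca} extended it to all fields with at least four elements. Hainke \cite{Ha} treated almost split groups which are 2-spherical and defined in characteristic $0$. For certain twin root data with root groups of order $2$, see Bischof \cite{Bi}. The proofs over infinite fields depend on the algebraic groups inside a Kac--Moody group. Our first result needs no such structure.

\begin{theorem}\label{A}
Let $G,G'$ be groups with twin root data of irreducible, infinite, non-affine types. Suppose that both groups act faithfully on their twin buildings, and that $C_{U_\alpha}(H)=1$ and $C_{U'_\beta}(H')=1$ for all roots $\alpha,\beta$. Then every isomorphism $G\to G'$ is standard.
\end{theorem}

Faithfulness can be achieved by passing to a quotient. It cannot simply be omitted, since a product $G_1\times G_2$ inherits a twin root datum from each factor. The condition on $H$ replaces the assumption that the ground field has at least four elements. It holds, for instance, if every rank one subgroup is modulo its center $\mathrm{PSL}_2$ of a skew field with at least four elements, because $H$ then induces all maps $u\mapsto aua$ on $U_\alpha$. For Kac--Moody groups we can also treat the affine types.

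\begin{theorem}\label{B}
Let $G,G'$ be almost split Kac--Moody groups without anisotropic factors, over fields with at least four elements and of arbitrary characteristic. Suppose that their relative Weyl groups are irreducible and infinite. Then every isomorphism $G\to G'$ is standard.
\end{theorem}

Both theorems follow from a single criterion, Theorem \ref{criterion}: a twin root datum as above is determined by its bounded subgroups. For split Kac--Moody groups such a criterion is the main result of \cite{CM06}, where it is also observed that the method applies to some exotic groups with large tori. That proof classifies the maximal bounded subgroups. Ours uses instead certain infinite ascending unions of bounded subgroups, together with a Frattini argument. The use of regular subgroups of the torus is taken from \cite{CM05,Ca,Ha}.

Section 2 collects the facts we need on twin root data and Coxeter groups, and Section 3 those on almost split groups. In Section 4 we show that isomorphisms preserve boundedness. Section 5 contains the criterion and the proofs of both theorems.

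\section{Groups with a twin root datum}
\subsection{Basics}
Let $\DD=(H,(U_\alpha)_{\alpha\in\Phi})$ be a twin root datum for $G$, as in \cite{Ti92} or \cite[Definition 2.1]{Ha}. We always assume that its Coxeter system $(W,S)$ has finite rank and is irreducible and infinite. The infinite dihedral group counts as affine. Put $G^\dagger:=\langle U_\alpha:\alpha\in\Phi\rangle$.

Let $\Delta=(\Delta_+,\Delta_-)$ be the twin building and $\Sigma$ the standard twin apartment. The stabilizer of $\Sigma$ is $N$ and its fixator is $H$. A residue {\bf of} $\Sigma$ is one which meets $\Sigma$. A chamber or residue $x$ of the Coxeter complex has two opposite copies $x_+,x_-$ in $\Sigma$. The base chamber is $c$, and $B_\pm$ is the stabilizer of $c_\pm$. Roots are half-spaces, and the {\bf twin root} $\alpha$ is $\alpha_+\cup(-\alpha)_-$. For chambers $x,y$ let $\Phi(x,y)$ be the set of roots containing $x$ but not $y$.

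For spherical residues $x,y$ let $P(x,y)$ be the stabilizer of the pair $(x_+,y_-)$. A subgroup is {\bf bounded} if it stabilizes a spherical residue in each half of $\Delta$. Equivalently, it has bounded orbits in the CAT(0) realizations of both halves, or it is conjugate into some $P(x,y)$. The following facts can be found in \cite[Chapters 5, 6, 8]{AB} and \cite[Sections 2, 3]{CM06}.

\begin{enumerate}[(F1)]
\item $U_\alpha$ fixes the twin root $\alpha$ and every chamber of every panel in its interior. If $\pi$ is a panel of $\Sigma$ on the wall $\partial\alpha$, then $U_\alpha$ is sharply transitive on the chambers of $\pi$ outside the twin root. The fixator of the twin root is $HU_\alpha$. An element $u\in U_\alpha\setminus\{1\}$ stabilizes a spherical residue of $\Sigma$ if and only if this residue meets the twin root.
\item If $x,y$ are spherical residues of $\Sigma$ of any signs, then $\proj_xy$ is a residue of $\Sigma$ whose walls are those cutting both $x$ and $y$. If a subgroup fixes chambers of $\Sigma$ of both signs, then its fixed chambers in $\Sigma$ form an intersection of twin roots (the empty intersection being $\Sigma$).
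\item Let a minimal gallery between chambers $x,y$ cross the roots $\beta_1,\dots,\beta_m$ of $\Phi(x,y)$ in this order. Then
$$P(x,y)=HU_{\beta_1}\cdots U_{\beta_m},\qquad [U_{\beta_i},U_{\beta_j}]\leq U_{\beta_{i+1}}\cdots U_{\beta_{j-1}}\quad(i<j).$$
For arbitrary spherical residues, $P(x,y)=L\ltimes U$. Here $L$ is $N$-conjugate to a Levi factor $L_J$ of spherical type, and $U$ is generated by root groups whose roots lie in one set $\Phi(x',y')$. In particular $P(x,y)$ is a finite union of finite products of $H$ and root groups.
\item The stabilizer of a spherical residue is transitive on the twin apartments meeting it. The kernel of the action on either half of $\Delta$ is $C_G(G^\dagger)$. A normal subgroup of $G$ not contained in this kernel is chamber transitive on both halves.
\end{enumerate}
We call $\DD$ {\bf faithful} if $C_G(G^\dagger)=1$. A subgroup $D\leq H$ is {\bf regular} if $C_{U_\alpha}(D)=1$ for all $\alpha$.

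\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item The spherical residues stabilized by a regular subgroup $D$ are exactly those of $\Sigma$. In particular $N_G(D)\leq N$.
\item Suppose two twin apartments $\Sigma_1,\Sigma_2$ have a spherical residue in common. Then some $g\in G$ maps $\Sigma_1$ to $\Sigma_2$ and stabilizes all their common spherical residues.
\item Suppose $F\not\leq H$ stabilizes spherical residues of $\Sigma$ of both signs. Then some twin root meets all $F$-stable spherical residues of $\Sigma$.
\item $P(x,y)\subseteq B_+B_-$ for all chambers $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ stabilizes a residue, it fixes a minimal gallery from a chamber of $\Sigma$ to its projection on that residue. If the residue misses $\Sigma$, then $D$ fixes a third chamber in a panel of $\Sigma$. By (F1) it centralizes a nontrivial root element.

(b) Let $x$ be a common spherical residue of minimal rank, and let $g$ stabilize $x$ and map $\Sigma_1$ to $\Sigma_2$. If $z$ is any common spherical residue, then $\proj_xz=x$, so all walls of $x$ cut $z$. The residues $z$ and $gz$ of $\Sigma_2$ have the same position relative to $x$. Hence they differ by a product of reflections in walls of $x$, and $gz=z$.

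(c) Let $x$ be an $F$-stable spherical residue of $\Sigma$ of minimal rank. If $x$ is not a chamber, then a wall of $x$ cuts all the others, as in (b). If $x$ is a chamber, every $F$-stable spherical residue $z$ of $\Sigma$ contains the fixed chamber $\proj_zx$, and (F2) applies.

(d) By (F3), $P(x,y)=U_{\beta_1}P_1=P_1U_{\beta_1}$ with $P_1:=HU_{\beta_2}\cdots U_{\beta_m}$. Use the first expression if $U_{\beta_1}\leq B_+$ and the second if $U_{\beta_1}\leq B_-$, and induct on $m$.
\end{proof}

\subsection{Coxeter groups}
We view walls and roots as convex subsets of the Davis complex. A spherical residue meets a root if and only if its center lies in the closed half-space. A {\bf chain} is a strictly nested sequence of roots. A wall which meets two walls of a chain meets all walls between them. Two nested roots are {\bf strongly separated} if no wall meets both of their walls. We write $r_\alpha$ for the reflection in $\partial\alpha$ and $\Pc$ for the parabolic closure. For $J\subseteq S$, $J^\perp$ is the set of elements of $S\setminus J$ commuting with $J$. Recall that $W$ is irreducible and infinite, so its center is trivial.

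\begin{enumerate}[(W1)]
\item All powers of a reduced word for a Coxeter element are reduced \cite{Sp}.
\item There are only finitely many sets $C(w):=\{u\in W: l(uw)=l(u)+l(w)\}$ \cite{BrH}.
\item The number of pairwise intersecting walls is bounded \cite{NR}. By Ramsey's theorem, a large (resp.\ infinite) set of roots entered by one minimal gallery contains a long (resp.\ infinite) chain.
\item Proper parabolic subgroups have infinite index. If $J$ has no spherical component, the normalizer of $W_J$ is $W_{J\cup J^\perp}$, and in any building the residues parallel to a $J$-residue $R$ are the $J$-residues in the $(J\cup J^\perp)$-residue containing $R$ \cite[Propositions 4.2, 5.5]{De}.
\item (Grid Lemma \cite[Lemma 2.8]{CMa}.) Let $(\alpha_i)$, $(\beta_j)$ be finite chains, longer than a constant depending on $W$, such that every $\partial\alpha_i$ meets every $\partial\beta_j$. Let $P:=\Pc\{r_{\alpha_i}\}$. Then $P$ is affine and contains all $r_{\beta_j}$, or some $r_{\beta_j}$ centralizes $P$.
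\item $W$ is the parabolic closure of a dihedral reflection subgroup $A$. If a wall meets eight consecutive walls of $A$, then its reflection centralizes $\Pc(A)$ or generates with $A$ a group with affine parabolic closure \cite[Lemmas 2.2, 2.3 and \S2.7]{CMa}. Hence strongly separated roots exist if $W$ is not affine.
\item If $W$ is not affine, there are three pairwise disjoint roots \cite[Section 3]{CR}.
\end{enumerate}

\begin{lemma}\label{fold}
Let $w\in W$, and let a reduced word be cut into more than $l(w)$ consecutive blocks. Then $l(wub)=l(w)+l(u)+l(b)$ for some $u\in W$ and some block $b$.
\end{lemma}
\begin{proof}
Multiply $w$ on the right by the letters in turn, skipping each letter which would decrease the length. The result is the Demazure product, which dominates the element represented by the word in the Bruhat order. So at most $l(w)$ letters are skipped, and one block is untouched.
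\end{proof}

For $t\in W$ let $\Psi(t)$ be the set of roots $\beta$ with $t^jc\in\beta$ and $t^{-j}c\notin\beta$ for all large $j$. For a set $\Psi$ of roots, a {\bf $\Psi$-pair} is a pair $(x,y)$ of spherical residues such that $x$ meets $\beta$ and $y$ meets $-\beta$ for all $\beta\in\Psi$.

\begin{definition}
An element $t\in W$ is a {\bf shift} if the following hold.
\begin{enumerate}[(S1)]
\item There is a finite $\Psi_1\subseteq\Psi(t)$ such that no wall cuts both members of a $\Psi_1$-pair.
\item For each root $\beta\notin\Psi(t)$ there is a finite $\Psi_0\subseteq\Psi(t)$ such that no $\Psi_0$-pair is a $\{\beta\}$-pair.
\end{enumerate}
\end{definition}
The inverse of a shift is a shift.

\begin{proposition}\label{shift}
For all chambers $x,y$ there is a shift $t$ with $\Phi(x,y)\subseteq\Psi(t)$.
\end{proposition}
\begin{proof}
If $W$ is affine, take a translation parallel to no wall whose direction is close to that from $y$ to $x$. Then $\Psi(t)$ contains $\Phi(x,y)$ and one root from each opposite pair. For (S1) take $\beta$ and $t\beta$ for one $\beta\in\Psi(t)$ in each direction. For (S2) take $\Psi_0=\{-t\beta\}$.

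Let $W$ be non-affine. If $\alpha\subset\gamma$ are strongly separated and $t=r_\alpha r_\gamma$, then $t\gamma\subseteq\alpha$. So $(t^n\gamma)_{n\in\mathbb Z}$ is a chain whose consecutive members are strongly separated. In particular, there are minimal galleries consisting of arbitrarily many blocks, each of which enters a strongly separated pair.

By Lemma \ref{fold}, a minimal gallery from $y$ to $x$ extends to a minimal gallery, ending at $x'$ say, which enters a strongly separated pair $\alpha_0\supset\alpha$ after passing $x$. Let $\beta\in\Phi(x,y)$. Its wall is crossed before $\partial\alpha_0$, so it misses the closed half-space $\alpha$. As $x'\in\alpha\cap\beta$, we get $\alpha\subseteq\beta$. The same argument at the other end gives a root $\gamma$ containing every member of $\Phi(x',y)$. Now $\alpha\subset\gamma$ are strongly separated; put $t:=r_\alpha r_\gamma$.

A root lying between $t^m\gamma$ and $t^{-m}\gamma$ belongs to $\Psi(t)$, so $\Phi(x,y)\subseteq\Psi(t)$. Condition (S1) holds with $\Psi_1=\{\gamma,t\gamma\}$. Any wall $\partial\beta$ meets at most one wall of the chain, so for large $m$ it misses the closed half-spaces $t^m\gamma$ and $-t^{-m}\gamma$. If some $\{t^m\gamma,t^{-m}\gamma\}$-pair is a $\{\beta\}$-pair, it follows that $t^m\gamma\subseteq\beta\subseteq t^{-m}\gamma$. This proves (S2).
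\end{proof}

The next lemma uses (W7) in the same way as \cite{CR}.

\begin{lemma}\label{connected}
If $W$ is not affine, any two roots of an orbit $W\alpha$ are joined by a sequence in $W\alpha$ whose consecutive members are prenilpotent.
\end{lemma}
\begin{proof}
Every root is prenilpotent with $\alpha$ or with $-\alpha$, so it suffices to join one root of the orbit to its opposite. Given a root $\delta$, the previous proof provides $t,\gamma$ with $t\gamma\subseteq\delta$ and shows that some $t^n\partial\alpha$ lies inside $t\gamma$. Thus $\delta$ contains a member of $W\alpha$. By (W7), $W\alpha$ contains pairwise disjoint roots $\alpha_1,\alpha_2,\alpha_3$, and $\alpha_1\subset-\alpha_2\supset\alpha_3\subset-\alpha_1$.
\end{proof}

An infinite minimal gallery is {\bf full} if every $s\in S$ occurs infinitely often in its type.

\begin{lemma}\label{grid}
Let $W$ be non-affine and let $\alpha_1\supset\alpha_2\supset\cdots$ be a chain entered by a full gallery $\Gamma$. There is a constant $\kappa$ such that for each $i$ there is $j>i$ with the following property: no minimal gallery crosses $\kappa$ walls which all meet both $\partial\alpha_i$ and $\partial\alpha_j$.
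\end{lemma}
\begin{proof}
The groups $\Pc\{r_{\alpha_l}:l\geq i\}$ decrease to a parabolic subgroup $P$. It is infinite and irreducible, and for large $i$ it is the parabolic closure of $r_{\alpha_i},\dots,r_{\alpha_j}$ for all large $j$. If $P=W$, the claim follows from (W3) and (W5).

Suppose $P\neq W$. By (W4) the normalizer of $P$ is the stabilizer of a proper residue $R$. The reflections in the walls crossed by any tail of $\Gamma$ generate $W$, so $\Gamma$ crosses infinitely many walls which do not cut $R$. All but finitely many of them separate $R$ from a tail of $\Gamma$. Such a wall meets $\partial\alpha_i$ for all large $i$, since $\partial\alpha_i$ cuts $R$ and is crossed by that tail. By (W3) and (W5), the reflection in one of these walls normalizes $P$. Then this wall cuts $R$, a contradiction.
\end{proof}

\section{Almost split Kac--Moody groups}
Let $G=G(k)$ be an almost split Kac--Moody group obtained by Galois descent, with its canonical twin root datum. We use the following facts from \cite[Chapter 12]{Re} and \cite{BT65}; see also \cite[Section 3]{Ha}.

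\begin{enumerate}[(K1)]
\item $H=Z(k)$ for a connected reductive $k$-group $Z$ whose maximal $k$-split torus $T_d$ is central. The group $N$ acts on $T_d$ by algebraic automorphisms. The spherical Levi factors $L_J$ and the groups $X_\alpha=H\langle U_\alpha,U_{-\alpha}\rangle$ are the $k$-points of connected reductive $k$-groups, with maximal $k$-split torus $T_d$, its centralizer $Z$, and relative root groups among the $U_\beta$.
\item $U_\alpha$ has a central $k$-subgroup $U_\alpha^{(2)}$, possibly equal to $U_\alpha$, such that $U_\alpha^{(2)}$ and $U_\alpha/U_\alpha^{(2)}$ are vector groups. There is a cocharacter $h_\alpha$ of $T_d$ such that $h_\alpha(x)$ acts on them by $x^2$ and by $x$, respectively.
\item $G$ lies in a split Kac--Moody group over an extension $K$ of $k$. The stabilizers of spherical residues are the intersections of $G$ with certain spherical parabolic subgroups of this split group.
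\end{enumerate}

We say that $G$ has {\bf no anisotropic factors} if no almost simple factor of $Z$ centralizes all root groups. Then $C_G(G^\dagger)$ is central in $H$, and so it is the center of $G$. For infinite $k$ this follows from the Zariski density of $U_\alpha(k)$; for finite $k$ the group $Z$ is a torus.

\begin{lemma}\label{Dreg}
If $|k|\geq4$, there is a finitely generated regular subgroup $D\leq H$ which is normalized by $N$ and satisfies $[D,U_\alpha]=U_\alpha$ for all $\alpha$.
\end{lemma}
\begin{proof}
Choose $\lambda\in k^\times$ with $\lambda^2\neq1$. Let $D$ consist of the values at $\lambda$ of all cocharacters of $T_d$, and apply (K1) and (K2).
\end{proof}

\begin{lemma}\label{noether}
Let $F\leq G$ be bounded and $gFg^{-1}\leq F$. Then $F$ and $gFg^{-1}$ stabilize the same spherical residues.
\end{lemma}
\begin{proof}
Let $F_n$ be the common stabilizer of all spherical residues stabilized by $g^nFg^{-n}$. Then $F_n=g^nF_0g^{-n}$ and $F_0\geq F_1\geq\cdots$. It suffices to show that this sequence becomes stationary, for then $F_0=F_1$.

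Consider the adjoint representation of the split group of (K3) on the enveloping algebra \cite[Theorem 9.5.3]{Re}. The standard positive parabolic subgroup of type $J$ stabilizes the sum of the homogeneous components whose degree has nonnegative coordinates outside $J$. No larger parabolic subgroup does, since the $i$-th simple reflection sends $e_i$ to $\pm f_i$. The same holds with signs reversed. So each $F_n$ is the intersection of $G$ with the stabilizer of a family of subspaces.

By (F3), which is valid in all types, $F_0$ is covered by finitely many products of a split torus and absolute root groups. Each such product is parametrized by some $K^a\times(K^\times)^b$, and the matrix coefficients of $\Ad(x)^{\pm1}$ are Laurent polynomials in the parameters. Stabilizing a subspace is therefore a Zariski closed condition on the parameters. The Zariski topology is Noetherian, which gives the claim.
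\end{proof}

\section{Bounded subgroups}
In this section $G$ carries two twin root data $\DD,\DD'$. Objects attached to $\DD'$ are marked with a prime. Actions on buildings are type-preserving, $o$ is a base chamber, $\delta$ is the Weyl distance and $d$ is the gallery distance. A subset $A\subseteq G$ is {\bf bounded on} a building if $A\cdot o$ is bounded. Finite products of such subsets are again bounded.

\subsection{A displacement lemma}
\begin{lemma}\label{displace}
Let $G$ act on a building $Y$ of irreducible infinite type, with $G^\dagger$ chamber transitive. There is a finite set $E\subseteq\bigcup_\alpha U_\alpha$ with the following property: a subgroup $A\leq G$ is bounded on $Y$ as soon as $\{a^{-1}ua:a\in A\}$ is bounded on $Y$ for each $u\in E$.
\end{lemma}
\begin{proof}
Write $(W',S')$ for the type of $Y$. By (W1) and Lemma \ref{fold}, applied to inverses, each set $C(w)$ contains an element involving all of $S'$. By (W2) such an element can be chosen of length at most $m$, with $m$ independent of $w$. Its terminal subwords lie in $C(w)$ as well.

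For each $v\in W'$ with $l(v)\leq m$ choose $g_v\in G^\dagger$ with $\delta(g_vo,o)=v$. Write these elements as products of root elements, and let $E$ be the set of all factors. If $A$ is as in the statement, there is $\rho$ with $d(g_v^{-1}z,z)\leq\rho$ for all $v$ and all $z\in A\cdot o$.

Let $z\in A\cdot o$ and $w:=\delta(o,z)$. For $v\in C(w)$ with $l(v)\leq m$ we have $\delta(o,g_v^{-1}z)=\delta(g_vo,z)=vw$. Since $\delta(o,\cdot)$ does not increase distances, $l(w^{-1}vw)\leq\rho$. Each $s\in S'$ is a quotient of two such $v$, so $l(w^{-1}sw)\leq2\rho$. As $W'$ has trivial center, only finitely many $w$ satisfy these inequalities.
\end{proof}

\subsection{The non-affine case}
Let $Y$ be a building of irreducible, infinite, non-affine type $(W',S')$. We attach two invariants to a group acting on $Y$.

\smallskip
{\bf Factors.} A {\bf hull} of a nonempty subset $Q$ of $Y$ is a residue which is minimal among those containing $Q$ in a bounded neighborhood. If $R$ and $R'$ contain $Q$ in a bounded neighborhood, so does $\proj_RR'$. Hence all hulls are parallel, and their types have no spherical component. By (W4), they have the same type, and for each component $J$ of this type there is a unique residue $R_J$ of type $J\cup J^\perp$ containing them all. We call the pairs $(J,R_J)$ the {\bf factors} of $Q$. They depend on $Q$ only up to finite Hausdorff distance, and an unbounded set has at least one.

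The factors of a group $A$ are those of its orbits. The normalizer of $A$ stabilizes each $R_J$. If $A$ is normal in $A'$, then $A'$ has a hull inside $R_J$, and this hull contains a hull of $A$. So $J$ is a component of its type. Therefore
\begin{equation}\label{subn}
\text{if $A$ is subnormal in $A'$, every factor of $A$ is a factor of $A'$.}
\end{equation}

\smallskip
{\bf Ends.} Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$; ``almost all'' refers to $\omega$. Put $(y|z)_x:=\frac12(d(x,y)+d(x,z)-d(y,z))$. For sequences of chambers, write $y\sim z$ if $(y_n|z_n)_o\to\infty$ along $\omega$. This does not depend on $o$.

\begin{lemma}\label{ends}
Let $\Gamma=(e_m)$ be a full gallery in $Y$. There are a number $m_0$, depending only on the type of $\Gamma$, and a set $\CC(\Gamma)$ of sequences, containing $(e_{m_n})$ whenever $m_n\to\infty$, such that for $z\in\CC(\Gamma)$:
\begin{enumerate}[(a)]
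\item if $m\geq m_0$, then $d(e_m,z_n)=d(e_{m+1},z_n)+1$ for almost all $n$;
\item $\CC(\Gamma)=\{z':z'\sim z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(w_m)$ be the gallery of the same type in $W'$ starting at $1$, and let $(\alpha_i)$ be an infinite chain which it enters. By Lemma \ref{grid}, only finitely many of the walls it crosses meet infinitely many $\partial\alpha_i$. Choose $m_0$ so that none of these is crossed after $w_{m_0}$. The retraction $\rho_m(x):=w_m\delta(e_m,x)$ preserves distances from $e_m$ and does not increase distances. Let $\CC(\Gamma)$ consist of all $z$ such that, for each $m\geq m_0$ and each $i$, we have $\rho_m(z_n)\in\alpha_i$ for almost all $n$.

For $m\geq m_0$, the root entered between $w_m$ and $w_{m+1}$ contains $\alpha_i$ for large $i$. So it contains $\rho_{m+1}(z_n)$ for almost all $n$, which gives (a). By (a), any two members of $\CC(\Gamma)$ are related by $\sim$.

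Let $z'\notin\CC(\Gamma)$. There are $m\geq m_0$ and $i$ with $\rho_m(z'_n)\notin\alpha_i$ for almost all $n$, and we may assume $w_m\notin\alpha_i$. Take $j$ from Lemma \ref{grid} and $l>m$ with $w_l\in\alpha_j$. For almost all $n$, consider a wall separating $w_m$ from both $\rho_m(z_n)$ and $\rho_m(z'_n)$. It meets $-\alpha_i$. Either it separates $w_m$ from $w_l$, or it separates $w_l$ from $\rho_m(z_n)$. In the latter case it meets $\alpha_j$, hence both $\partial\alpha_i$ and $\partial\alpha_j$. So there are at most $l-m+\kappa$ such walls. Their number is $(\rho_m(z_n)|\rho_m(z'_n))_{w_m}\geq(z_n|z'_n)_{e_m}$. Thus $z'\not\sim z$.
\end{proof}

We call the sets $\CC(\Gamma)$ the {\bf ends} of $Y$. By (b), distinct ends are disjoint, automorphisms permute the ends, and full galleries at finite Hausdorff distance define the same end.

\begin{lemma}\label{three}
A group which fixes three ends is bounded on $Y$.
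\end{lemma}
\begin{proof}
Suppose the group contains elements $g_n$ such that $x_n:=g_no$ tends to infinity. The sequence $x$ lies outside two of the three ends, say $\xi_1,\xi_2$, defined by galleries $(e^1_m),(e^2_m)$. Since $g_n$ fixes $\xi_i$, we can choose $m_n\geq n$ such that $z^i_n:=g_ne^i_{m_n}$ satisfies $(z^i_n|e^i_{m_n})_o\geq n$ for $i=1,2$. Then $z^i\in\xi_i$, so $(x_n|z^i_n)_o$ is bounded along $\omega$. By the triangle inequality,
$$(e^1_{m_n}|e^2_{m_n})_o=(z^1_n|z^2_n)_{x_n}\geq d(o,x_n)-(x_n|z^1_n)_o-(x_n|z^2_n)_o\longrightarrow\infty .$$
Hence $\xi_1=\xi_2$, a contradiction.
\end{proof}

Let $\EE(A)$ be the set of ends with finite $A$-orbit. If $A$ is unbounded, then $|\EE(A)|\leq2$ by Lemma \ref{three}. The normalizer of $A$ preserves $\EE(A)$, and so
\begin{equation}\label{subn2}
\text{if $A$ is unbounded and subnormal in $A'$, then $\EE(A)=\EE(A')$.}
\end{equation}

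\begin{theorem}\label{bddA}
If $\DD$ and $\DD'$ are faithful and of non-affine type, they have the same bounded subgroups.
\end{theorem}
\begin{proof}
Let $Y$ be a half of $\Delta'$. It suffices to show that all $U_\alpha$ are bounded on $Y$. Indeed, $H$ normalizes each $U_\alpha$, so it is then bounded on $Y$ by (F4) and Lemma \ref{displace}. By (F3) the same follows for every $P(x,y)$, and the situation is symmetric.

Suppose $U_\alpha$ is unbounded on $Y$. Let $\hat Y$ be the set of bounded sequences of chambers of $Y$ modulo equality almost everywhere. This is a building of the same type which contains $Y$ and on which $G$ acts. Its CAT(0) realization is the ultralimit of that of $Y$. We take factors and ends in $\hat Y$. Note that by (F3), two root groups with prenilpotent roots are subnormal in a common group $U_{\beta_i}\cdots U_{\beta_j}$.

\smallskip
{\it Claim 1. Every unbounded root group has hull $\hat Y$.} It is enough to consider $U_\alpha$; let $(J,R)$ be a factor. Each $U_\beta$ with $\beta\in W\alpha$ is conjugate to $U_\alpha$, so it has a unique factor of type $J$. By \eqref{subn} and Lemma \ref{connected}, this factor is always $(J,R)$. So $N$ stabilizes $R$. Every root $\gamma$ is prenilpotent with $\alpha$ or $-\alpha$, so by \eqref{subn} $U_\gamma$ stabilizes $R$ too. Hence $Y=G\cdot o$ lies in a bounded neighborhood of $R$. Retracting onto an apartment of $Y$, we see that $W'_{J\cup J^\perp}$ has finite index in $W'$. By (W4) and irreducibility, $J=S'$.

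\smallskip
{\it Claim 2. Some unbounded root group fixes an end.} Take a set $\Phi(x,y)$ containing two roots of $W\alpha$, ordered as in (F3). Choose $i<j$ such that $U_{\beta_i}$ and $U_{\beta_j}$ are unbounded and the root groups between them are bounded. For $u\in U_{\beta_i}$, the set $\{g^{-1}ug:g\in U_{\beta_j}\}$ is bounded by (F3). That is, $u$ has bounded displacement on $U_{\beta_j}\cdot o$. Choose $g_n\in U_{\beta_j}$ with $g_no\to\infty$. The CAT(0) segments from the center of $o$ to that of $g_no$ converge along $\omega$ to a ray in $\hat Y$. By convexity, each $u\in U_{\beta_i}$ has bounded displacement on this ray.

So $U_{\beta_i}$ stabilizes the factors of the ray, and by Claim 1 the ray has hull $\hat Y$. The projections of $o$ onto the spherical residues carrying the points of the ray lie on one minimal gallery, at finite Hausdorff distance from the ray. No tail of this gallery lies in a proper residue. It is therefore full, and its end is fixed by $U_{\beta_i}$.

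\smallskip
Rename $\beta_i$ as $\alpha$. The argument of Claim 1, with \eqref{subn2} in place of \eqref{subn}, shows that $G$ preserves the finite nonempty set $\EE(U_\alpha)$. Let $\xi$ be an element of this set.

Let $n'\in N'$ represent a Coxeter element of $W'$. By (W1), it translates a bi-infinite minimal gallery $(e_m)$ in $\Sigma'\cap Y$ whose two halves are full. So it fixes two distinct ends $\xi^+,\xi^-$. For $m\geq m_0$ let $u_m$ be a root element of $\DD'$ which fixes $e_0,\dots,e_m$ and moves $e_{m+1}$. By Lemma \ref{ends}(a), the ends $u_m\xi^+$ are pairwise distinct. Thus $\xi^+$, and likewise $\xi^-$, has an infinite $G$-orbit and differs from $\xi$. A power of $n'$ now fixes three ends, contradicting Lemma \ref{three}.
\end{proof}

\subsection{The case of almost split groups}
Now let $\DD,\DD'$ be the canonical twin root data of two almost split structures on $G$ without anisotropic factors, the first defined over $k$. Let $X$ be the product of the CAT(0) realizations of $\Delta'_+$ and $\Delta'_-$, with base point $o$. It is a finite-dimensional complex with finitely many shapes of cells. Hence all elements of $G$ are semisimple isometries, and the nonzero translation lengths are bounded away from $0$ \cite{Br99}.

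The next lemma is a variant of the Helly-type arguments in \cite{Fa,Br10}.

\begin{lemma}\label{helly}
Let $A\leq G$ be nilpotent and generated by a set $E$ such that $\bigcup_{e\in E}\langle e\rangle$ is bounded on $X$. Then $A$ is bounded on $X$.
\end{lemma}
\begin{proof}
Let $A_0$ be generated by at most $\dim X+1$ elements of $E$. Every element of $A_0$ is a product of boundedly many powers of these generators. This follows by descending the lower central series, using $[e_1,\dots,e_i]^n\equiv[e_1^n,e_2,\dots,e_i]$ modulo the next term. So $A_0$ fixes a point in a closed ball around $o$ which does not depend on $A_0$. By Helly's theorem for CAT(0) spaces \cite[Proposition 3]{Br10}, every finite subset of $E$ has a common fixed point in this ball.
\end{proof}

\begin{proposition}\label{rootKM}
Let $k_0\subseteq k$ be a finitely generated subfield over which $X_\alpha$ and $T_d$ are defined and $T_d$ splits. Then $U_\alpha(k_0)$ is bounded on $X$.
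\end{proposition}
\begin{proof}
An element of $U_\alpha$ has finite order in positive characteristic, and has roots of all orders in characteristic $0$. In both cases it fixes a point of $X$.

Write $h:=h_\alpha$. Let $z_1,\dots,z_r$ be a transcendence basis of $k_0$ over the prime field $\mathbb F$. The group $\mathbb F(z_i)^\times$ contains a free abelian group of rank larger than $\dim X$ which meets $\mathbb F$ trivially. Via $h$, this group preserves a flat in $X$ and acts on it by translations \cite[Theorem II.7.20]{BH}. The group of these translations is discrete, so the action on the flat has a nontrivial kernel. Thus there is a nonconstant $x_i\in\mathbb F(z_i)$ such that $h(x_i)$ fixes a point. The abelian group $A:=\langle h(x_1),\dots,h(x_r)\rangle$ is then bounded on $X$.

Put $V_0:=1$, $V_1:=U_\alpha^{(2)}(k_0)$ and $V_2:=U_\alpha(k_0)$, and suppose that $V_{j-1}$ is bounded on $X$. The quotient $V_j/V_{j-1}$ is a finite-dimensional $k_0$-space on which $h(x)$ acts by $x^e$, with $e\in\{1,2\}$. Let $R$ be the subring generated by the $x_i^{\pm e}$. Then $k_0$ is finite over the fraction field of $R$. Choose a finite set $E\subseteq V_j$ which spans $V_j/V_{j-1}$ over this fraction field.

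Let $F$ be generated by $V_{j-1}$ and the $A$-conjugates of $E$. By Lemma \ref{helly}, $F$ is bounded on $X$. Since $F/V_{j-1}$ is an $R$-module, $h(y)Fh(y)^{-1}\leq F$ for all $y\in R\setminus\{0\}$. By Lemma \ref{noether}, applied to $\DD'$, all the groups $h(y)^{-1}Fh(y)$ stabilize the same spherical residues of $\Delta'$ as $F$. Their union is $V_j$, which is therefore bounded on $X$.
\end{proof}

\begin{theorem}\label{bddB}
$\DD$ and $\DD'$ have the same finitely generated bounded subgroups.
\end{theorem}
\begin{proof}
Let $F\leq P(x,y)=L\ltimes U$ be finitely generated. After conjugation we may assume $L=L_J$. Let $F_L$ be the projection of $F$ to $L_J$. The group $G^\dagger$ is not central, so it is chamber transitive on both halves of $\Delta'$. Let $E$ be the union of the two finite sets provided by Lemma \ref{displace}.

Choose a finitely generated subfield $k_0\subseteq k$ over which the following are defined: the groups $L_J$ and $Z$, the torus $T_d$ with its splitting, the groups $X_\beta$ for the finitely many roots occurring in $L_J$ or in $E$, the inclusions between these groups, the elements of $E$, and generators of $F_L$. The groups $U_\beta(k_0)$ are normalized by $Z(k_0)$, and are bounded on $X$ by Proposition \ref{rootKM}. By Lemma \ref{displace}, $Z(k_0)$ is bounded on $X$. The torus $T_d$ is a maximal $k_0$-split torus of $L_J$. So the Bruhat decomposition over $k_0$ \cite{BT65} shows that $L_J(k_0)$, and hence $F_L$, is bounded on $X$.

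The group $U$ is nilpotent, by (F3), (K2) and Fitting's theorem. There are finitely many root elements in $U$ whose $F_L$-conjugates generate a group $V$ with $F\leq F_LV$. By Lemma \ref{helly}, $V$ is bounded on $X$, and so is $F$. The converse follows by symmetry.
\end{proof}

\section{The isomorphism problem}
\subsection{Preparatory lemmas}
Let $\DD$ be a twin root datum with a regular subgroup $D\leq H$.

\begin{definition}
Let $M_0\leq M_1\leq\cdots$ be bounded subgroups containing $H$. We call their union $M$ {\bf saturated} if it contains every $g\in G$ such that $\langle g,D,E\rangle$ is bounded for all finite sets $E\subseteq M$.
\end{definition}

For a shift $t$, let $M_n(t)$ be the fixator of all chambers $(t^jc)_+$ and $(t^{-j}c)_-$ with $j\geq n$, and let $M(t):=\bigcup_nM_n(t)$. This group contains $U_\beta$ for $\beta\in\Psi(t)$. If $\dot t\in N$ represents $t$, then $\dot t^{\pm1}M_n(t)\dot t^{\mp1}\leq M_{n+1}(t)$.

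\begin{lemma}\label{sat}
The group $M(t)$ is saturated. So is $P(v,v)$, viewed as a constant sequence, if $v$ is a maximal spherical residue.
\end{lemma}
\begin{proof}
For $P(v,v)$, let $E\subseteq N$ represent generators of the stabilizer of $v$ in $W$. This maximal finite subgroup has a unique fixed point in the Davis complex. By Lemma \ref{basic}(a), $v_+$ and $v_-$ are the only spherical residues stabilized by $\langle D,E\rangle$. So $g$ stabilizes them.

Now let $g$ satisfy the condition for $M(t)$. Let $\Psi_0\subseteq\Psi(t)$ be finite and contain the set $\Psi_1$ of (S1). Let $E$ consist of one nontrivial element of $U_\beta$ for each $\beta\in\Psi_0$. By Lemma \ref{basic}(a) and (F1), $g\in P(x,y)$ for some $\Psi_0$-pair $(x,y)$. By (S1) and (F2), $g\in P(x',y')$ for chambers $x'\in x$ and $y'\in y$.

Fix one such pair of chambers $(x_1,y_1)$. By (S2), a larger choice of $\Psi_0$ gives a second pair $(x_2,y_2)$ with $\Phi(x_1,y_1)\cap\Phi(x_2,y_2)\subseteq\Psi(t)$. By (F2), $g$ fixes the intersection of the twin roots in this finite set. Hence $g\in M_n(t)$ for large $n$.
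\end{proof}

\begin{lemma}\label{inter}
Let $v$ be a maximal spherical residue cut by $\partial\alpha$. Then $HU_\alpha$ is the intersection of $P(v,v)$ with the groups $M(t)$, for all shifts $t$ with $\alpha\in\Psi(t)$.
\end{lemma}
\begin{proof}
Let $g$ lie in the intersection. Let $e\in v\cap\alpha$, and let $e'$ be the chamber opposite to $e$ in $v$. Choose a shift $t$ with $\Phi(e,e')\subseteq\Psi(t)$. For large $j$, the projections of $t^jc$ and $t^{-j}c$ onto $v$ are $e$ and $e'$. So $g$ fixes $e_+$ and $e'_-$. The only root lying in $\Phi(e,e')$ for all such $e$ is $\alpha$. By (F2) and (F1), $g\in HU_\alpha$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{slide}
A subgroup $F\leq M_n(t)$ which is normalized by an element of $M(t)\dot t$ is conjugate to a subgroup of $H$.
\end{lemma}
\begin{proof}
For every $j\in\mathbb Z$, some element of $M(t)\dot t^j$ normalizes $F$. So $F$ is $M(t)$-conjugate into $\dot t^jM_n(t)\dot t^{-j}$. This group fixes $c_+$ for $j=-n$ and fixes $c_-$ for $j=n$. Thus $F$ fixes $m_1c_+$ and $m_2c_-$ for some $m_1,m_2\in M(t)$. By Lemma \ref{basic}(d), $m_1^{-1}m_2\in B_+B_-$, so these two chambers are opposite.
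\end{proof}

\subsection{Proof of the main theorems}~\\
{\bf Setting.} Let $G$ carry two faithful twin root data $\DD,\DD'$ of irreducible infinite types. Let $D\leq H$ and $D'\leq H'$ be regular subgroups, normalized by $N$ and $N'$ respectively. Call a subgroup of $G$ {\bf small} if it is generated by finitely many elements and finitely many conjugates of $D$ and $D'$.

\begin{theorem}\label{criterion}
Suppose that a small subgroup is bounded for $\DD$ if and only if it is bounded for $\DD'$. Then, after conjugating $\DD'$, we have $H=H'$ and $\{U_\alpha:\alpha\in\Phi\}=\{U'_\beta:\beta\in\Phi'\}$.
\end{theorem}

{\bf Strategy of proof.} Saturated groups are described in terms of boundedness alone, so they are also visible in $\Delta'$ (Lemma \ref{transfer}). In Step 1 we place $D'$ in a group $M(t)$ and use a Frattini argument and Lemma \ref{slide} to conjugate it into $H$. Step 2 identifies the tori, Step 3 the groups $HU_\alpha$, and Step 4 the root groups.

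\begin{lemma}\label{transfer}
Let $M=\bigcup M_n$ be saturated for $\DD$, and let $F\leq M_n$ be small. If $g\in G$ stabilizes every $F$-stable spherical residue of $\Delta'$, then $g\in M$.
\end{lemma}
\begin{proof}
Let $E\subseteq M$ be finite. The small group $\langle F,D,E\rangle$ is bounded for $\DD$, hence for $\DD'$. Its stable spherical residues in $\Delta'$ are stabilized by $g$. So the small group $\langle g,F,D,E\rangle$ is bounded for $\DD'$, hence for $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
{\scshape Step 1.} {\it After conjugating $\DD'$, we have $D'\leq H$.}

Take any shift and a set $\Psi_1$ as in (S1). Let $F$ be generated by $D$ and one nontrivial element of $U_\beta$ for each $\beta\in\Psi_1$. This small group is bounded for $\DD$, hence for $\DD'$. After conjugating $\DD'$, it stabilizes spherical residues of $\Sigma'$ of both signs. Then $\langle F,D'\rangle$ is bounded for $\DD'$, hence for $\DD$. As in the proof of Lemma \ref{sat}, it lies in $P(x,y)$ for two chambers $x,y$. By Proposition \ref{shift} and (F3), $D'\leq M_n(t)$ for some shift $t$ and some $n$.

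The small group $\langle D',\dot tD'\dot t^{-1}\rangle$ lies in $M_{n+1}(t)$, so it is bounded for $\DD'$. By Lemma \ref{basic}(a), its stable spherical residues in $\Delta'$ are those common to $\Sigma'$ and $\dot t\Sigma'$. By Lemma \ref{basic}(b), some $g$ stabilizes all of them and maps $\Sigma'$ to $\dot t\Sigma'$. By Lemma \ref{transfer}, $g\in M(t)$. So $g^{-1}\dot t$ lies in $N'\cap M(t)\dot t$, and it normalizes $D'$. Lemma \ref{slide} completes the step.

\smallskip
{\scshape Step 2.} {\it $H=H'$ and $N=N'$.}

The group $H'$ stabilizes every $D'$-stable spherical residue of $\Delta'$, and $D'\leq H$. Lemma \ref{transfer} gives $H'\leq M(t)\cap M(t^{-1})$. An element of this intersection fixes the opposite chambers $(t^jc)_+$ and $(t^jc)_-$ for large $j$. Hence $H'\leq H$. By symmetry $H\leq gH'g^{-1}$ for some $g\in G$. Then $H'$ fixes $g\Sigma'$, so $g\in N'$ by Lemma \ref{basic}(a). Therefore $H=H'$, and $N=N_G(H)=N'$.

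\smallskip
{\scshape Step 3.} {\it There is a bijection $\alpha\mapsto\alpha'$ from $\Phi$ to $\Phi'$ with $HU_\alpha=HU'_{\alpha'}$.}

Let $u\in U_\alpha\setminus\{1\}$ and $F:=\langle D',u\rangle\leq HU_\alpha$. This small group is bounded for $\DD'$, and its stable spherical residues in $\Delta'$ belong to $\Sigma'$. By Lemma \ref{basic}(c), some $U'_{\alpha'}$ stabilizes all of them. By Lemmas \ref{transfer} and \ref{inter}, $U'_{\alpha'}\leq HU_\alpha$. By symmetry, $U_\gamma\leq HU'_{\alpha'}\leq HU_\alpha$ for some $\gamma\in\Phi$, and $\gamma=\alpha$ by (F1). So $HU_\alpha=HU'_{\alpha'}$. On either side such a group determines its root, so we obtain a bijection.

If $\alpha\neq\gamma$ lie in a common set $\Phi(x,y)$, then $\langle H,U_\alpha,U_\gamma\rangle\cap N=H$. Hence $\alpha'$ and $\gamma'$ have different walls.

\smallskip
{\scshape Step 4.} {\it $U_\alpha=U'_{\alpha'}$.}

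We may assume that $\alpha=\alpha_s$ is simple. Write $u\in U_\alpha$ as $u=hv$ with $h\in H$ and $v\in U'_{\alpha'}$. We show that $h=1$.

Let $\gamma=s\alpha_r$ with $r\in S\setminus\{s\}$, or let $\gamma=sr\alpha_s$ with $r$ adjacent to $s$ in the diagram. By (F3), applied to $\Phi(c,src)$ and $\Phi(c,srsc)$, we have $[U_\alpha,U_\gamma]=1$ in the first case. In the second case $[U_\alpha,U_\gamma]\leq U_\epsilon$ with $\epsilon:=s\alpha_r$.

Since $\partial\alpha'\neq\partial\gamma'$, there is a panel $\pi$ of $\Sigma'$ on $\partial\gamma'$ which is interior to the twin root $\alpha'$. Then $v$ acts trivially on $\pi$. Let $e$ be the chamber of $\pi\cap\Sigma'$ outside the twin root $\gamma'$. As $HU_\gamma=HU'_{\gamma'}$, the group $U_\gamma$ stabilizes $\pi$ and acts freely on the orbit of $e$.

For $g\in U_\gamma$, the commutator $z:=g^{-1}ugu^{-1}$ stabilizes $\pi$. It is trivial or lies in $HU'_{\epsilon'}$, and $\partial\epsilon'\neq\partial\gamma'$. By (F1), either $z\in H$ or $\pi$ is interior to the twin root $\epsilon'$. In all cases $z$ fixes $e$. As $u$ also fixes $e$,
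$$hgh^{-1}e=hge=uge=gzue=ge .$$
Hence $h$ centralizes $U_\gamma$.

If $h$ centralizes a root group, it commutes with the associated $\mu$-maps, which represent the reflection. So the set of roots whose groups are centralized by $h$ is invariant under its own reflections. These include $srs$ for all $r\neq s$, and $s(rsr)s$ for some $r$. They therefore generate $W$. The set also meets every $W$-orbit, so it is all of $\Phi$. Thus $h\in C_G(G^\dagger)=1$. This proves $U_\alpha\leq U'_{\alpha'}$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Transport the twin root datum of $G'$ to $G$ along the isomorphism. By Theorem \ref{bddA}, Theorem \ref{criterion} applies with $D=H$ and $D'=H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Transport the twin root datum of $G'$ to $G$, and let $C$ be the center of $G$. The two twin root data induce faithful ones on $G/C$. Take for $D,D'$ the images of the subgroups of Lemma \ref{Dreg}. Then small subgroups are finitely generated, so Theorem \ref{criterion} applies to $G/C$ by Theorem \ref{bddB}. After conjugation we get $H=H'$ and $U_\alpha C=U'_{\alpha'}C$ for a bijection $\alpha\mapsto\alpha'$. Finally, by Lemma \ref{Dreg},
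$$U_\alpha=[H,U_\alpha C]=[H',U'_{\alpha'}C]=U'_{\alpha'}.\qedhere$$
\end{proof}

\begin{remark}
Theorem \ref{criterion} holds in affine type as well. To extend Theorem \ref{A} to arbitrary twin root data of affine type, it would therefore suffice to show that boundedness is preserved. We have proved this only for Kac--Moody groups.
\end{remark}

\end{document}
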